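\documentclass{amsart}

\usepackage{amssymb, mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\Z_{\ge 0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{f}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\git}{/\!\!/}
\renewcommand{\emptyset}{\varnothing}

\DeclarePairedDelimiter{\card}{\lvert}{\rvert}
\DeclarePairedDelimiter{\setof}{\lbrace}{\rbrace}
\DeclarePairedDelimiter{\pair}{\langle}{\rangle}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}

\title{Orders of magnitude of Kostka and branching coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

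\begin{document}

\begin{abstract}
McAllister determined the degree \( d \) of the stretched Kostka
coefficient \( n \mapsto K_{n\lambda,n\beta} \). His formula was
extended to the classical Lie algebras by Gao and Gao, and to all
semisimple Lie algebras by Besson, Jeralds, and Kiers. These results
describe growth along one ray at a time.

We prove an estimate that holds for all \( \lambda \) and \( \beta \)
at once. In every type, \( K_{\lambda\beta} \) lies between
\( (Cd)^{-d}\Pi \) and \( \Pi \), where \( \Pi \) is an explicit
product of \( d \) piecewise linear factors and \( C \) is an absolute
constant. This is optimal up to the value of \( C \). We then give a
degree formula, and a product formula valid up to a constant factor,
for Littlewood--Richardson coefficients and for all branching
coefficients of connected reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

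Let \( \g \) be a complex semisimple Lie algebra with positive roots
\( \Phi^{+} \) and simple roots \( \alpha_{1},\dotsc,\alpha_{\ell} \),
and let \( V_{\lambda} \) be its irreducible representation with
highest weight \( \lambda \). The \emph{Kostka coefficient}
\( K_{\lambda\beta} \) is the multiplicity of the weight \( \beta \) in
\( V_{\lambda} \). By Weyl symmetry one may take \( \beta \) dominant,
and then \( K_{\lambda\beta} \ne 0 \) exactly when
\begin{equation}
\label{eq:slack}
   \lambda - \beta = c_{1}\alpha_{1} + \dotsb + c_{\ell}\alpha_{\ell}
   \quad \text{with } c_{1},\dotsc,c_{\ell} \in \N.
\end{equation}
In type \( A \), the function \( n \mapsto K_{n\lambda,n\beta} \) is a
polynomial~\cite{KR86}. McAllister~\cite{McA08} found its degree,
confirming a conjecture of King, Tollu, and Toumazet~\cite{KTT06}. In
other types the function is a quasi-polynomial. Its degree was found by
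Gao and Gao~\cite{GG22} in the classical types and by Besson, Jeralds,
and Kiers~\cite{BJK25} in general.

The degree determines \( K_{n\lambda,n\beta} \) only up to a factor
that depends on \( \lambda \) and \( \beta \), so it does not give the
size of \( K_{\lambda\beta} \) itself. Our first result removes this
dependence. For \( \alpha \in \Phi^{+} \), let \( \supp\alpha \) be the
set of those \( i \) for which \( \alpha_{i} \) occurs in \( \alpha \),
and put
\begin{equation}
\label{eq:talpha}
   c_{\alpha} = \min_{i \in \supp\alpha} c_{i},
   \qquad
   t_{\alpha} = \min\setof{\pair{\lambda,\alpha^{\vee}},\, c_{\alpha}}.
\end{equation}
List the positive roots with \( t_{\alpha} > 0 \) in weakly decreasing
order of \( t_{\alpha} \). Let \( \tau_{1} \ge \dotsb \ge \tau_{d} \) be
the values of \( t_{\alpha} \) at those roots of the list that are
linear combinations of earlier ones. These numbers do not depend on how
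ties are broken (see Section~\ref{sec:weights}).

\begin{thm}[Proved on p.~\pageref{proof:main}]
\label{main}
Suppose that \( \lambda \) and \( \beta \) are dominant integral
weights satisfying~\eqref{eq:slack}. Then
\begin{equation}
\label{eq:main}
   \frac{1}{(Cd)^{d}} \prod_{k=1}^{d} (1+\tau_{k})
   \;\le\;
   K_{\lambda\beta}
   \;\le\;
   \prod_{k=1}^{d} (1+\tau_{k}),
\end{equation}
where \( 0^{0} = 1 \). One may take \( C = 3400 \) for every \( \g \),
and \( C = 38 \) in type \( A \).
\end{thm}

Stretching by \( n \) multiplies each \( \tau_{k} \) by \( n \). Hence
the stretched Kostka coefficient has degree \( d \), and we recover the
degree formulas above, none of which is used in the proof. For
instance, let \( \lambda \) and \( \beta \) be partitions with
\( r \ge 2 \) parts, zeros allowed. Then
\( c_{i} = \sum_{k \le i} (\lambda_{k}-\beta_{k}) \), and the positive
roots are the edges \( ij \) of a complete graph, with weights
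\[
   t_{ij} = \min\setof{\lambda_{i}-\lambda_{j},\, c_{i},\dotsc,c_{j-1}},
   \qquad 1 \le i < j \le r.
\]
The \( \tau_{k} \) are the positive weights that remain when a spanning
tree of maximum weight is deleted. If all \( c_{i} \) are positive and
the parts of \( \lambda \) have multiplicities
\( v_{1},v_{2},\dotsc \), then the edges of positive weight form a
connected complete multipartite graph. This gives McAllister's value
\( d = \binom{r-1}{2} - \sum_{p} \binom{v_{p}}{2} \).

\begin{exm}
Let \( \lambda = (2p+2q,\,2p,\,2q,\,0) \) and
\( \beta = ((p+q)^{4}) \), where \( p \ge 3q > 0 \). Then
\( t_{23} = 2p-2q \), \( t_{13} = t_{24} = t_{14} = p+q \), and
\( t_{12} = t_{34} = 2q \). Deleting the tree \( \setof{23,13,24} \)
leaves \( \tau = (p+q,\,2q,\,2q) \). So \( K_{\lambda\beta} \) has
order \( pq^{2} \), uniformly in \( p \) and \( q \).
\end{exm}

\begin{exm}
The upper bound is attained in every degree. Indeed,
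\( K_{(2n,n,0),(n,n,n)} = 1+n \) with \( \tau = (n) \), and one can take
\( d \) copies of \( \mathfrak{sl}_{3} \). For the lower bound, let
\( \lambda = (n(d+1),\,n,\,0^{d}) \) and \( \beta = (n^{d+2}) \). Then
\( \tau = (n^{d}) \). The second row of a tableau of this shape and
content is an arbitrary multiset of \( n \) elements of
\( \setof{2,\dotsc,d+2} \), so \( K_{\lambda\beta} = \binom{n+d}{d} \).
Thus \( (Cd)^{d} \) cannot be replaced by anything smaller than
\( d! \ge (d/e)^{d} \), and \eqref{eq:main} is optimal up to the value
of \( C \).
\end{exm}

Kostka coefficients of type \( A \) are special Littlewood--Richardson
coefficients, and one would like a similar formula for all of these. It
turns out that the slacks in Horn's inequalities take over the role of
the \( c_{i} \). Call a tuple \( (u_{1},\dotsc,u_{m}) \) of Weyl group
elements \emph{intersecting} if the classes of the Schubert varieties
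\( \overline{B^{-}u_{j}B/B} \) have nonzero product in the cohomology of
the flag variety of \( \g \). Given such a tuple and dominant integral
weights \( \lambda^{(1)},\dotsc,\lambda^{(m)} \), write
\[
   \mu^{(j)} = u_{j}^{-1}\lambda^{(j)},
   \qquad
   \mu^{(1)} + \dotsb + \mu^{(m)}
   = c_{1}\alpha_{1} + \dotsb + c_{\ell}\alpha_{\ell}.
\]
Define \( c_{\alpha} \) by~\eqref{eq:talpha}, put
\( I = \setof{i : c_{i} \ne 0} \), and let \( \Phi_{I}^{+} \) be the set
of positive roots supported in \( I \).

\begin{thm}[Proved on p.~\pageref{proof:tensor}]
\label{tensor}
Suppose that
\( M = \dim (V_{\lambda^{(1)}} \otimes \dotsb \otimes
V_{\lambda^{(m)}})^{\g} \) is nonzero. Then the \( c_{i} \) are
nonnegative for every intersecting tuple, and the following hold.
\begin{enumerate}
\item
If the intersecting tuple minimizes \( \card{I} \), then the stretched
multiplicity has degree
\[
   \sum_{j=1}^{m}
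   \card*{\setof{\alpha \in \Phi_{I}^{+} :
                 \pair{\mu^{(j)},\alpha^{\vee}} \ne 0}}
   - 2\card{\Phi_{I}^{+}} - \card{I}.
\]
\item
If the intersecting tuple minimizes \( \prod_{i}(1+c_{i}) \), then the
ratio of \( M \) to
\[
   \frac{\prod_{j=1}^{m} \prod_{\alpha \in \Phi^{+}}
         \bigl(1+\min\setof{\card{\pair{\mu^{(j)},\alpha^{\vee}}},\,
                            c_{\alpha}}\bigr)}
        {\prod_{i=1}^{\ell}(1+c_{i})\,
         \prod_{\alpha \in \Phi^{+}}(1+c_{\alpha})^{2}}
\]
lies between two positive constants that depend only on \( \g \) and
\( m \).
\end{enumerate}
\end{thm}

No regularity or primitivity is assumed. Theorem~\ref{tensor} is a case
of Theorem~\ref{branching}, which treats an arbitrary pair of connected
reductive groups. That theorem also covers Kronecker and plethysm
coefficients with bounded numbers of rows. Unlike the constant in
Theorem~\ref{main}, the constants in Theorems~\ref{tensor}
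and~\ref{branching} are not made explicit.

Section~\ref{sec:weights} contains the proof of Theorem~\ref{main}. In
Section~\ref{sec:degree}, we compute the degree of an arbitrary
stretched branching coefficient. In Section~\ref{sec:order}, we show
that the degrees along all rays together determine the order of
magnitude, and we deduce Theorems~\ref{branching} and~\ref{tensor}.

\section{Dimensions of weight spaces}
\label{sec:weights}

The degree formulas of~\cite{McA08,GG22} were proved by computing
dimensions of polytopes, and that of~\cite{BJK25} by computing the
dimension of a torus quotient. In type \( A \), Garber, Pak, and
Slonim~\cite{GPS26} obtain the inequality
\( K_{\lambda\beta} \ge d+1 \) in their proof of a finiteness
conjecture. For other bounds on Kostka coefficients, see Leake and
Zhang~\cite{LZ26}. For bounds on their continuous analogue, the
Duistermaat--Heckman function, see Etingof and Rains~\cite{ER24}.

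The truncation in~\eqref{eq:talpha} was suggested by the estimates of
Graczyk and Sawyer~\cite{GS21} for spherical functions of type \( A \).
Our proof compares \( K_{\lambda\beta} \) with the number of lattice
points in slices of two boxes. The monomials that it uses come from the
PBW filtration, as studied by Feigin, Fourier, and Littelmann. In
particular, Lemma~\ref{admissible} is a simple case of the semigroup
property of essential monomials~\cite{FFL17}.

We first recall the greedy algorithm. List a finite family of vectors
with nonnegative weights in weakly decreasing order of weight. The
vectors that are not in the span of their predecessors form a
\emph{greedy basis} \( \B \). For each \( s \), the members of \( \B \)
of weight \( > s \) are a basis for the span of all the vectors of
weight \( > s \). This has two consequences.
\begin{itemize}
\item[(G1)]
The number of vectors of weight \( > s \) outside \( \B \) is the
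\emph{nullity} (cardinality minus rank) of the family of vectors of
weight \( > s \).
\item[(G2)]
For each positive nondecreasing function \( f \), the product of the
values of \( f \) at the weights of a basis is largest for \( \B \).
\end{itemize}
Let \( E = \setof{\alpha \in \Phi^{+} : t_{\alpha} > 0} \), and let
\( \B \) be a greedy basis of \( E \) for the weights \( t_{\alpha} \).
The \( \tau_{k} \) are the weights of \( E \setminus \B \). By (G1) they
do not depend on \( \B \), and \( d \) is the nullity of \( E \).

Let \( v_{\lambda} \in V_{\lambda} \) be a highest weight vector, and
let \( f_{\alpha} \) span the root space of \( -\alpha \). Write
\( \lambda = \sum_{i} a_{i}\omega_{i} \) in terms of the fundamental
weights. For \( x \in \N^{\Phi^{+}} \), put
\( \Sigma x = \sum_{\alpha} x_{\alpha}\alpha \). The first lemma is well
known.

\begin{lem}
\label{monotone}
If \( \beta \) is dominant and \( \nu - \beta \) is a nonnegative
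integer combination of simple roots, then
\( K_{\lambda\nu} \le K_{\lambda\beta} \).
\end{lem}

\begin{proof}
Suppose that \( \nu \ne \beta \). Since \( \nu-\beta \) has positive
norm, some \( \alpha_{i} \) occurring in it satisfies
\( \pair{\nu-\beta,\alpha_{i}^{\vee}} > 0 \). Then
\( \pair{\nu,\alpha_{i}^{\vee}} > 0 \), so \( f_{\alpha_{i}} \) is
injective on the weight space of \( \nu \). Replace \( \nu \) by
\( \nu-\alpha_{i} \) and use induction.
\end{proof}

Call \( x \in \N^{\Phi^{+}} \) \emph{admissible} if
\( \sum_{\alpha \in A} x_{\alpha} \le \sum_{i \in \supp A} a_{i} \) for
every \( A \subseteq \Phi^{+} \), where \( \supp A \) is the union of
the supports of the roots in \( A \).

\begin{lem}
\label{admissible}
For each weight \( \nu \), at most \( K_{\lambda\nu} \) admissible
vectors \( x \) satisfy \( \Sigma x = \lambda - \nu \).
\end{lem}

\begin{proof}
Let \( \PP_{\lambda} \subseteq \C[z_{\alpha} : \alpha \in \Phi^{+}] \)
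be the space of polynomials
\[
   \varphi\Bigl(\exp\Bigl(\sum_{\alpha} z_{\alpha}f_{\alpha}\Bigr)
   v_{\lambda}\Bigr),
   \qquad \varphi \in V_{\lambda}^{*}.
\]
Give \( z_{\alpha} \) the multidegree \( \alpha \). Then
\( \PP_{\lambda} \) is graded, and its part of multidegree
\( \lambda-\nu \) has dimension at most \( K_{\lambda\nu} \). We have
\( 1 \in \PP_{\lambda} \). Also
\( \PP_{\lambda}\PP_{\lambda'} \subseteq \PP_{\lambda+\lambda'} \),
because \( v_{\lambda} \otimes v_{\lambda'} \) generates a copy of
\( V_{\lambda+\lambda'} \).

If \( i \in \supp\alpha \), then \( f_{\alpha}v_{\omega_{i}} \ne 0 \).
Hence \( \PP_{\omega_{i}} \) contains a polynomial \( g_{i\alpha} \) of
multidegree \( \alpha \) that equals \( z_{\alpha} \) plus terms of
total degree at least two. Let \( x \) be admissible. By Hall's marriage
theorem, there are \( x_{i\alpha} \in \N \), for
\( i \in \supp\alpha \), with \( \sum_{i} x_{i\alpha} = x_{\alpha} \)
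and \( \sum_{\alpha} x_{i\alpha} \le a_{i} \). The product
\( \prod g_{i\alpha}^{x_{i\alpha}} \) lies in \( \PP_{\lambda} \) and
has multidegree \( \Sigma x \). Its part of lowest total degree is the
monomial \( z^{x} \). The products belonging to different \( x \) are
therefore linearly independent.
\end{proof}

The next lemma is the reason that the rank of \( \g \) does not appear
in~\eqref{eq:main}.

\begin{lem}
\label{fewroots}
There is a set \( E' \) with
\( E \setminus \B \subseteq E' \subseteq E \) and
\( \card{E'} \le 4d \) such that \( \B \cap E' \) is a greedy basis of
\( E' \).
\end{lem}

\begin{proof}
For each connected component \( J \) of the subdiagram
\( \setof{i : c_{i} > 0} \) of the Dynkin diagram, let \( E_{J} \) be
the set of positive roots that are supported in \( J \) and whose
support contains some \( i \) with \( a_{i} > 0 \). Supports of roots
are connected, so \( E \) is the disjoint union of the \( E_{J} \). The
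sum of their spans is direct. Let \( E' \) be the union of those
\( E_{J} \) that are linearly dependent. Only the bound on
\( \card{E'} \) needs proof.

Let \( E_{J} \) be dependent, and put \( k = \card{J} \). We claim that
\( \card{E_{J}} \ge 2k-2 \). Outside type \( A \), the number of
positive roots whose support contains a given node is at least the
following:
\[
\begin{array}{ccccccc}
   B_{k},\,C_{k} & D_{k} & E_{6} & E_{7} & E_{8} & F_{4} & G_{2} \\
   \hline
   2k-1 & 2k-2 & 16 & 27 & 57 & 15 & 5
\end{array}
\]
(these are the least dimensions of nontrivial partial flag varieties).
In type \( A_{k} \), an interior node \( i \) with \( a_{i} > 0 \) gives
\( i(k+1-i) \ge 2k-2 \) roots, and the two end nodes together give
\( 2k-1 \). A single end node gives a linearly independent set. This
proves the claim.

Let \( \rho_{J} \le k \) be the rank of \( E_{J} \) and
\( d_{J} \ge 1 \) its nullity. The claim gives
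\( \rho_{J} \le d_{J}+2 \le 3d_{J} \), so
\( \card{E_{J}} \le 4d_{J} \). Now sum over \( J \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\label{proof:main}
Filter \( V_{\lambda} \) by the number of operators \( f_{\alpha} \)
applied to \( v_{\lambda} \). The associated graded space is a cyclic
module over the commutative polynomial ring in the \( f_{\alpha} \), and
it is annihilated by
\( f_{\alpha}^{\pair{\lambda,\alpha^{\vee}}+1} \). Hence
\( K_{\lambda\beta} \) is at most the number of
\( x \in \N^{\Phi^{+}} \) with \( \Sigma x = \lambda-\beta \) and
\( x_{\alpha} \le \pair{\lambda,\alpha^{\vee}} \) for all
\( \alpha \). The equation forces \( x_{\alpha} \le c_{\alpha} \), so
\( x_{\alpha} \le t_{\alpha} \). Since \( \B \) is linearly independent,
such an \( x \) is determined by its coordinates in
\( E \setminus \B \). This proves the upper bound.

If \( d = 0 \), the lower bound is Lemma~\ref{monotone} with
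\( \nu = \lambda \). So let \( d \ge 1 \), and take \( E' \) from
Lemma~\ref{fewroots}. Put \( h = 1 \) in type \( A \) and \( h = 6 \)
otherwise. Then \( h \) bounds the coefficients of the positive roots in
the simple roots, and those of the positive coroots in the simple
coroots. Let \( X \) be the set of \( x \in \N^{\Phi^{+}} \) that vanish
outside \( E' \) and satisfy
\[
   x_{\alpha} \le b_{\alpha}
   \coloneqq \Bigl\lfloor \frac{t_{\alpha}}{4dh} \Bigr\rfloor
   \qquad \text{for } \alpha \in E'.
\]
Every \( x \in X \) is admissible. Indeed, \( \card{E'} \le 4d \), so
for nonempty \( A \subseteq \Phi^{+} \) we have
\[
   \sum_{\alpha \in A} x_{\alpha}
   \le \frac{1}{h} \max_{\alpha \in A} \pair{\lambda,\alpha^{\vee}}
   \le \sum_{i \in \supp A} a_{i}.
\]
Moreover, \( t_{\alpha} \le c_{i} \) whenever \( i \in \supp\alpha \),
so the coefficient of \( \alpha_{i} \) in \( \Sigma x \) is at most
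\( c_{i} \). By Lemmas~\ref{admissible} and~\ref{monotone}, each fiber
of \( x \mapsto \Sigma x \) on \( X \) has at most
\( K_{\lambda\beta} \) elements. The image lies in the zonotope
\( Z = \sum_{\alpha \in E'} [0,b_{\alpha}\alpha] \) and in the root
lattice \( Q \). Therefore
\begin{equation}
\label{eq:pigeonhole}
   \prod_{\alpha \in E'} (1+b_{\alpha})
   \le K_{\lambda\beta}\,\card{Z \cap Q}.
\end{equation}

Stanley's formula for zonotopes~\cite[Theorem 2.2]{Sta91} states that
\[
   \card{Z \cap Q} = \sum_{A} \ind(A) \prod_{\alpha \in A} b_{\alpha},
\]
where \( A \) runs over the linearly independent subsets of \( E' \) and
\( \ind(A) \) is the index of \( \Z A \) in \( Q \cap \R A \). In type
\( A \) this index is \( 1 \). In general, scale the invariant form on
each simple factor so that the shortest roots have squared length
\( 2 \). Then the form is integral on \( Q \), and all roots have
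squared length at most \( 6 \). The Gram determinant of \( A \) is a
positive integer multiple of \( \ind(A)^{2} \), and it is at most
\( 6^{\card{A}} \) by Hadamard's inequality. Since \( E' \) has rank
\( \card{E'}-d \le 3d \), we obtain \( \ind(A) \le h^{3d/2} \) in all
cases.

Each \( A \) lies in a basis of \( E' \), and there are at most
\( \binom{4d}{d} \le (256/27)^{d} \) bases. Hence (G2) gives
\[
   \card{Z \cap Q}
   \le h^{3d/2} \Bigl(\frac{256}{27}\Bigr)^{d}
       \prod_{\alpha \in \B \cap E'} (1+b_{\alpha}).
\]
Substitute this into~\eqref{eq:pigeonhole}, and use
\( 1+b_{\alpha} \ge (1+t_{\alpha})/(4dh) \) for the \( d \) roots of
\( E \setminus \B \). The lower bound follows with
\( C = \frac{1024}{27}h^{5/2} \). This is less than \( 38 \) for
\( h = 1 \) and less than \( 3400 \) for \( h = 6 \).
\end{proof}

\section{The degree of stretched branching coefficients}
\label{sec:degree}

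Let \( G \) be a connected complex reductive group with maximal torus
\( T \), Borel subgroup \( B \supseteq T \), positive roots
\( \Phi^{+} \), and Weyl group \( W \). Let \( H \subseteq G \) be a
connected reductive subgroup of rank \( \ell \), with maximal torus
\( S \subseteq T \) and set of roots \( \Psi \). For a dominant weight
\( \lambda \) of \( G \), put
\[
   M(\lambda) = \dim V_{\lambda}^{H}.
\]
Every branching coefficient has this form. For restriction along a
homomorphism \( H_{0} \to G_{0} \), take \( G = H_{0} \times G_{0} \)
and let \( H \) be the graph.

If \( U \) is the unipotent radical of \( B \), then
\( \C[G]^{U} = \bigoplus_{\lambda} V_{\lambda}^{*} \) is a finitely
generated domain graded by the character lattice of
\( T \)~\cite{Gro97}. By Hilbert's finiteness theorem, so is
\begin{equation}
\label{eq:ring}
   R = \bigoplus_{\lambda} R_{\lambda},
   \qquad R_{\lambda} = (V_{\lambda}^{*})^{H},
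   \qquad \dim R_{\lambda} = M(\lambda).
\end{equation}
Suppose that \( M(\lambda) \ne 0 \). For large \( n \), the function
\( M(n\lambda) \) is then a quasi-polynomial. Its degree, which we
denote by \( \delta(\lambda) \), is one less than the Krull dimension of
the \( \N \)-graded ring \( \bigoplus_{n \ge 0} R_{n\lambda} \).

We compute \( \delta(\lambda) \) by passing to Levi subgroups. Such
reductions are familiar from~\cite{BZ90,KTT09,Rot11}, and for
Littlewood--Richardson coefficients the degree can also be read from the
stable decompositions of Derksen and Weyman~\cite{DW11}. The tools of
this section are standard. Our dense pairs are a form of Ressayre's
dominant pairs~\cite{Res10}, and Lemma~\ref{inequality} gives the
inequalities of Berenstein and Sjamaar~\cite{BS00}. We arrange the
reduction so that it can be carried out for several weights at the same
time, as Section~\ref{sec:order} requires.

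Let \( \s \) be the real span of the cocharacters of \( S \). Fix a
complete simplicial rational fan in \( \s \) such that no root of
\( G \) takes both signs on one cone. Fix also a nonzero rational vector
on each ray of the fan. For a cone \( \sigma \) of the fan, let
\( P_{\sigma} \supseteq T \) be the parabolic subgroup of \( G \) whose
roots are those that are \( \le 0 \) on \( \sigma \).

\begin{defn}
A pair \( (\sigma,w) \) with \( w \in W \) is \emph{dense} if
\( HP_{\sigma}wB \) is Zariski dense in \( G \). A \emph{frame} is a
dense pair \( \fr = (\sigma,w) \) with \( \dim\sigma = \ell \). Let
\( \xi_{1},\dotsc,\xi_{\ell} \) be the chosen vectors on the rays of
such a \( \sigma \). For a weight \( \lambda \) and a character
\( \chi \) of \( S \) or \( T \), put
\[
   c_{i} = \pair{w\lambda,\xi_{i}},
   \qquad
   c_{\chi} = \min\setof{c_{i} : \pair{\chi,\xi_{i}} \ne 0},
\]
with \( \min\emptyset = \infty \). When all \( c_{i} \) are nonnegative,
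define
\begin{equation}
\label{eq:product}
   \Pi_{\fr}(\lambda)
   =
   \frac{\prod_{\alpha \in \Phi^{+}}
         \bigl(1+\min\setof{\pair{\lambda,\alpha^{\vee}},\,
                            c_{w\alpha}}\bigr)}
        {\prod_{i=1}^{\ell}(1+c_{i})\,
         \prod_{\gamma \in \Psi}(1+c_{\gamma})}.
\end{equation}
Let \( \zeta_{\fr}(\lambda) \) be the number of \( i \) with
\( c_{i} = 0 \). Let \( \delta_{\fr}(\lambda) \) be the number of
factors different from \( 1 \) in the numerator of~\eqref{eq:product},
minus the number of such factors in the denominator.
\end{defn}

There are finitely many frames, and they do not depend on \( \lambda \).
Note that a dense pair remains dense when its cone is replaced by a
face, since this enlarges \( P_{\sigma} \).

\begin{lem}
\label{inequality}
If \( (\sigma,w) \) is dense and \( M(\lambda) \ne 0 \), then
\( w\lambda \ge 0 \) on \( \sigma \).
\end{lem}

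\begin{proof}
Let \( 0 \ne \varphi \in (V_{\lambda}^{*})^{H} \). The function
\( g \mapsto \varphi(gv_{\lambda}) \) is nonzero, so by density
\( \varphi(pwv_{\lambda}) \ne 0 \) for some \( p \in P_{\sigma} \). Thus
some weight occurring in \( pwv_{\lambda} \) is trivial on \( S \). This
weight is \( w\lambda \) plus a sum of roots that are \( \le 0 \) on
\( \sigma \).
\end{proof}

Let \( S_{\sigma} \subseteq S \) be the subtorus corresponding to the
span of \( \sigma \), and let \( L_{\sigma} \) be its centralizer in
\( G \), with Weyl group \( W_{\sigma} \). Then
\( P_{\sigma} = U_{\sigma}L_{\sigma} \), where \( U_{\sigma} \) is the
unipotent radical. The group \( H_{\sigma} = H \cap L_{\sigma} \) is
connected and reductive, with maximal torus \( S \).

\begin{defn}
A dense pair \( (\sigma,w) \) is \emph{\( \lambda \)-tight} if
\( w\lambda \) vanishes on \( \sigma \). A pair \( (\sigma',w') \)
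\emph{extends} \( (\sigma,w) \) if \( \sigma \) is a face of
\( \sigma' \) and \( w' \in W_{\sigma}w \). A \( \lambda \)-tight pair
is \emph{maximal} if it has no \( \lambda \)-tight extension with a
larger cone.
\end{defn}

Extension is transitive. If \( (\sigma',w') \) extends
\( (\sigma,w) \), then \( w'\kappa \) and \( w\kappa \) agree on
\( \sigma \) for every weight \( \kappa \). The pair
\( (\setof{0},1) \) is always tight, and every tight pair extends to a
maximal one.

For a \( \lambda \)-tight pair \( (\sigma,w) \), consider the
irreducible closed cones
\[
   Y = \C \cdot Gv_{\lambda},
   \qquad
   Y_{\sigma} = \C \cdot L_{\sigma}wv_{\lambda}
\]
in \( V_{\lambda} \). The torus \( S_{\sigma} \) acts trivially on
\( Y_{\sigma} \). Call a point of \( Y_{\sigma} \) \emph{stable} if its
orbit under \( H_{\sigma}/S_{\sigma} \) is closed and its stabilizer in
that group is finite. Stable points form an open set. By the
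Hilbert--Mumford criterion~\cite[Theorem 2.1]{MFK94}, a nonzero point
\( y \) is stable unless \( \lim_{t \to \infty} \eta(t)y \) exists for
some nontrivial one-parameter subgroup \( \eta \) of
\( H_{\sigma}/S_{\sigma} \).

\begin{lem}
\label{stable}
If \( M(\lambda) \ne 0 \) and \( (\sigma,w) \) is a maximal
\( \lambda \)-tight pair, then \( Y_{\sigma} \) has a stable point.
\end{lem}

\begin{proof}
Suppose not, and let \( g \in L_{\sigma} \). By the criterion, there are
\( h \in H_{\sigma} \) and \( \eta \in \s \) outside the span of
\( \sigma \) such that every weight occurring in \( hgwv_{\lambda} \) is
\( \le 0 \) on \( \eta \). These weights vanish on \( \sigma \), so we
may add to \( \eta \) a large multiple of a relative interior point of
\( \sigma \). Then \( \eta \) lies in the relative interior of a cone
\( \sigma' \) having \( \sigma \) as a proper face.

The group \( P' = P_{\sigma'} \cap L_{\sigma} \) is parabolic in
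\( L_{\sigma} \), and \( B' = wBw^{-1} \cap L_{\sigma} \) is a Borel
subgroup of \( L_{\sigma} \). By the Bruhat decomposition,
\( hg \in P'uB' \) for some \( u \in W_{\sigma} \). The Levi factor of
\( P' \) preserves the \( \eta \)-weight of a vector, and the unipotent
radical of \( P' \) adds only terms of lower \( \eta \)-weight. So the
largest \( \eta \)-weight in \( hgwv_{\lambda} \) is
\( \pair{uw\lambda,\eta} \), and this number is \( \le 0 \).

Thus \( L_{\sigma} \) is covered by the sets \( H_{\sigma}P'uB' \),
taken over the finitely many \( (\sigma',u) \) such that
\( \sigma' \supsetneq \sigma \) and \( uw\lambda \) is \( \le 0 \) at
some relative interior point of \( \sigma' \). Choose
\( (\sigma',u) \) for which this set is dense in \( L_{\sigma} \). Since
\( H_{\sigma} \) normalizes \( U_{\sigma} \) and
\( U_{\sigma}P' \subseteq P_{\sigma'} \), we have
\[
   HU_{\sigma}\,(H_{\sigma}P'uB')\,wB \subseteq HP_{\sigma'}uwB.
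\]
The closure of the left side contains \( HP_{\sigma}wB \). Hence
\( (\sigma',uw) \) is dense, and \( uw\lambda \ge 0 \) on \( \sigma' \)
by Lemma~\ref{inequality}. Being \( \le 0 \) at a relative interior
point, \( uw\lambda \) vanishes on \( \sigma' \). This contradicts
maximality.
\end{proof}

We need the following theorem of Luna~\cite{Lun75}. Let a reductive
group \( H \) act on an affine variety \( Y \), and let \( D \) be a
reductive subgroup with normalizer \( N \). Then
\( Y^{D} \git N \to Y \git H \) is finite. Moreover, for
\( y \in Y^{D} \), the orbit \( Hy \) is closed if and only if \( Ny \)
is closed.

\begin{thm}
\label{tightdegree}
Suppose that \( M(\lambda) \ne 0 \), and let \( (\sigma,w) \) be a
maximal \( \lambda \)-tight pair.
\begin{enumerate}
\item
We have
\begin{align*}
   \delta(\lambda)
   &= \card*{\setof{\alpha \in \Phi^{+} :
        \pair{\lambda,\alpha^{\vee}} > 0,\ w\alpha|_{\sigma} = 0}} \\
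   &\qquad - \card*{\setof{\gamma \in \Psi : \gamma|_{\sigma} = 0}}
        - (\ell - \dim\sigma).
\end{align*}
\item
The number \( \zeta(\lambda) = \dim\sigma \) depends only on
\( \lambda \), and \( \zeta(0) = \ell \).
\end{enumerate}
\end{thm}

\begin{proof}
Since \( \C[Y] = \bigoplus_{n} V_{n\lambda}^{*} \), the quotient
\( Y \git H \) has dimension \( \delta(\lambda)+1 \). The group
\( H_{\sigma} \) has finite index in the normalizer of \( S_{\sigma} \)
in \( H \), and \( Y_{\sigma} \) is closed in \( Y^{S_{\sigma}} \). By
Luna's theorem, the map
\( Y_{\sigma} \git H_{\sigma} \to Y \git H \) is therefore finite.

This map is also dominant. Indeed, let \( \xi \) be a cocharacter in the
relative interior of \( \sigma \). For \( u \in U_{\sigma} \) and
\( y \in Y_{\sigma} \), we have
\( \lim_{t \to \infty} \xi(t)uy = y \). So \( HU_{\sigma}Y_{\sigma} \)
and \( Y_{\sigma} \) have the same image in \( Y \git H \). The first of
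these sets is dense in \( Y \), because \( (\sigma,w) \) is dense.

It follows that the two quotients have equal dimension. By
Lemma~\ref{stable}, we get
\[
   \delta(\lambda) = (\dim Y_{\sigma} - 1) - \dim (H_{\sigma}/S_{\sigma}).
\]
Here \( \dim Y_{\sigma} - 1 \) is the dimension of the partial flag
variety \( L_{\sigma}[wv_{\lambda}] \), which is the first term in
part~(1). The other two terms give
\( -\dim(H_{\sigma}/S_{\sigma}) \).

For part~(2), let \( y \in Y_{\sigma} \) be stable. Then \( Hy \) is
closed, by Luna's theorem. A torus of the stabilizer \( H_{y} \) that
contains \( S_{\sigma} \) lies in \( H_{\sigma} \), so it equals
\( S_{\sigma} \) by stability. Thus \( H_{y} \) has rank
\( \dim\sigma \). The image of the stable set contains a dense open
subset of \( Y \git H \), and each fiber of \( Y \to Y \git H \)
contains exactly one closed orbit. Hence \( \dim\sigma \) is the rank of
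the stabilizer of a point on the closed orbit in a general fiber. This
description does not involve \( (\sigma,w) \). If \( \lambda = 0 \), the
stabilizer is \( H \).
\end{proof}

\begin{cor}
\label{framedegree}
Suppose that \( M(\lambda) \ne 0 \). Then
\( \zeta(\lambda) = \max_{\fr} \zeta_{\fr}(\lambda) \), and
\( \delta(\lambda) = \delta_{\fr}(\lambda) \) for every frame \( \fr \)
attaining the maximum.
\end{cor}

\begin{proof}
Let \( \fr = (\sigma,w) \) be a frame, and let \( \sigma_{0} \) be the
face of \( \sigma \) spanned by the \( \xi_{i} \) with \( c_{i} = 0 \).
The pair \( (\sigma_{0},w) \) is \( \lambda \)-tight, so
\( \zeta_{\fr}(\lambda) \le \zeta(\lambda) \). If equality holds, then
this pair is maximal. By Lemma~\ref{inequality}, we have
\( c_{\chi} > 0 \) if and only if \( \chi \) vanishes on
\( \sigma_{0} \). So in that case Theorem~\ref{tightdegree}(1) says
that \( \delta(\lambda) = \delta_{\fr}(\lambda) \).

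To see that equality occurs, take a maximal \( \lambda \)-tight pair. It
is \( 0 \)-tight, so it extends to a maximal \( 0 \)-tight pair
\( \fr \). This is a frame because \( \zeta(0) = \ell \), and it
satisfies \( \zeta_{\fr}(\lambda) \ge \zeta(\lambda) \).
\end{proof}

\section{The order of magnitude of branching coefficients}
\label{sec:order}

We can now state the general theorem. For trivial \( H \), its second
part is a rough form of Weyl's dimension formula.

\begin{thm}
\label{branching}
There is a constant \( C' \), depending only on \( G \), \( H \), and
the fan with its chosen vectors, such that the following hold whenever
\( M(\lambda) \ne 0 \).
\begin{enumerate}
\item
If the frame \( \fr \) minimizes the number of nonzero \( c_{i} \), then
\( n \mapsto M(n\lambda) \) has degree \( \delta_{\fr}(\lambda) \).
\item
If the frame \( \fr \) minimizes \( \prod_{i}(1+c_{i}) \), then
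\[
   \frac{1}{C'}\,\Pi_{\fr}(\lambda)
   \le M(\lambda) \le
   C'\,\Pi_{\fr}(\lambda).
\]
\end{enumerate}
\end{thm}

Part~(1) is Corollary~\ref{framedegree}. For part~(2), we cut
\( \lambda \) into layers and add up the degrees of the layers. Choose
nonzero homogeneous generators \( y_{1},\dotsc,y_{q} \) of the ring
\( R \) in~\eqref{eq:ring}, with \( q \ge 1 \), and let
\( \kappa_{1},\dotsc,\kappa_{q} \) be their degrees. For
\( J \subseteq \setof{1,\dotsc,q} \), put
\[
   y_{J} = \prod_{j \in J} y_{j},
   \qquad
   \kappa_{J} = \sum_{j \in J} \kappa_{j},
   \qquad
   A_{J} = \bigcup_{n \ge 0} y_{J}^{-n} R_{n\kappa_{J}}.
\]
Since \( R \) is a domain, \( M(\kappa_{J}) \ne 0 \). The ring
\( A_{J} \) is the part of degree zero of \( R[y_{J}^{-1}] \), and its
transcendence degree is \( \delta(\kappa_{J}) \). We have
\( A_{\emptyset} = \C \), and \( A_{J} \subseteq A_{J'} \) for
\( J \subseteq J' \).

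A \emph{decomposition} of \( \lambda \) is a vector
\( p \in \R_{\ge 0}^{q} \) with \( \sum_{j} p_{j}\kappa_{j} = \lambda \).
Given \( p \) and \( s \ge 0 \), put
\( J_{s} = \setof{j : p_{j} > s} \) and
\( \kappa(s) = \kappa_{J_{s}} \). Thus
\( \lambda = \int_{0}^{\infty} \kappa(s)\,ds \). Define
\[
   F(p) = \int_{0}^{\infty} \delta(\kappa(s))\,\frac{ds}{1+s}.
\]
In what follows, the constants implied by \( O(1) \) do not depend on
\( \lambda \) or \( p \).

\begin{lem}
\label{layers}
If \( M(\lambda) \ne 0 \), then \( \lambda \) has decompositions \( p \)
and \( p' \) such that
\[
   F(p) - O(1) \le \log M(\lambda) \le F(p') + O(1).
\]
\end{lem}

\begin{proof}
For the lower bound, choose a monomial
\( y^{p} = \prod_{j} y_{j}^{p_{j}} \) of degree \( \lambda \). The sets
\( J_{s} \) form a chain. Put \( D = \delta(\kappa(0)) \le q \). For
\( 1 \le k \le D \), let \( J(k) \) be the smallest member \( J \) of
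the chain with \( \delta(\kappa_{J}) \ge k \), and put
\( s_{k} = \min_{j \in J(k)} p_{j} \). Then
\( \delta(\kappa(s)) \ge k \) if and only if \( s < s_{k} \). Hence
\( F(p) = \sum_{k} \log(1+s_{k}) \).

Extending transcendence bases along the chain, we find algebraically
independent elements \( g_{1},\dotsc,g_{D} \) with
\( g_{k} \in A_{J(k)} \). Make this choice once for each of the finitely
many chains. Then there is an integer \( e \ge 1 \), independent of
\( \lambda \), such that \( y_{J(k)}^{e}g_{k} \in R \) for all \( k \).
The elements
\[
   y^{p} g_{1}^{x_{1}} \dotsb g_{D}^{x_{D}},
   \qquad x_{k} \in \Z, \quad 0 \le x_{k} \le \frac{s_{k}}{eq},
\]
are linearly independent. They lie in \( R_{\lambda} \), since
\( \sum_{k \,:\, j \in J(k)} ex_{k} \le p_{j} \) for each \( j \). There
are at least \( (eq)^{-q}\prod_{k}(1+s_{k}) \) of them, as required.

For the upper bound, write \( R \) as a quotient of a polynomial ring in
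\( q \) variables, and fix a monomial order. Let \( N \ge 1 \) bound the
exponents in the minimal generators of the initial ideal. The standard
monomials \( y^{x} \) of degree \( \lambda \) form a basis of
\( R_{\lambda} \). Sort their exponent vectors into classes according to
the vector \( (\min\setof{x_{j},N})_{j} \). The largest class \( X \)
satisfies \( M(\lambda) \le (N+1)^{q}\card{X} \).

Let \( J \) be the set of those \( j \) for which \( x_{j} \ge N \) on
\( X \). A minimal generator of the initial ideal supported in \( J \)
would divide \( y^{x} \) for \( x \in X \), so there is none. Hence the
\( y_{j} \) with \( j \in J \) are algebraically independent.

For each \( j \in \setof{1,\dotsc,q} \), choose an element of \( X \)
with largest \( j \)th coordinate, and let \( p' \) be the average of
these \( q \) vectors. Then \( p' \) is a decomposition of
\( \lambda \), and \( x_{j} \le qp'_{j} \) for all \( x \in X \). Let
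\( \B \subseteq J \) index a greedy basis of
\( (\kappa_{j})_{j \in J} \) for the weights \( p'_{j} \). An element of
\( X \) is determined by its coordinates in \( J \setminus \B \). By
(G1), it follows that
\[
   \log\card{X}
   \le \sum_{j \in J \setminus \B} \log(1+p'_{j}) + O(1)
   = \int_{0}^{\infty} \nu(s)\,\frac{ds}{1+s} + O(1),
\]
where \( \nu(s) \) is the nullity of
\( (\kappa_{j})_{j \in J \cap J_{s}} \), and \( J_{s} \) now refers to
\( p' \). Take \( \nu(s) \) linearly independent integer relations among
these \( \kappa_{j} \). The corresponding Laurent monomials in the
\( y_{j} \) are algebraically independent and lie in \( A_{J_{s}} \).
Thus \( \nu(s) \le \delta(\kappa(s)) \), and the integral is at most
\( F(p') \).
\end{proof}

It remains to evaluate \( F(p) \). Corollary~\ref{framedegree} gives the
degree of each layer, but with a frame that depends on the layer. We
show that a frame minimizing \( \prod_{i}(1+c_{i}) \) is correct for all
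layers outside a set of bounded measure.

\begin{proof}[Proof of Theorem~\ref{branching}]
Let \( \fr \) minimize \( \prod_{i}(1+c_{i}) \) at \( \lambda \). By
Lemma~\ref{layers}, it suffices to prove that
\( F(p) = \log\Pi_{\fr}(\lambda) + O(1) \) for every decomposition
\( p \) of \( \lambda \).

Consider the finitely many linear forms
\( \pair{\,\cdot\,,\alpha^{\vee}} \), for \( \alpha \in \Phi^{+} \), and
\( c_{i} \), for all frames. By Lemma~\ref{inequality}, each such form
\( f \) is nonnegative at \( \kappa_{1},\dotsc,\kappa_{q} \). Put
\( \hat{f} = \max\setof{p_{j} : f(\kappa_{j}) > 0} \), with
\( \max\emptyset = 0 \). For a constant \( a \ge 1 \), we then have
\[
   a^{-1}\hat{f} \le f(\lambda) \le a\hat{f},
   \qquad \text{and} \qquad
   f(\kappa(s)) > 0 \iff s < \hat{f}.
\]
Both statements persist for a minimum of several forms, if
\( \hat{f} \) is taken to be the corresponding minimum. For every such
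minimum \( f \), it follows that
\[
   \log(1+f(\lambda))
   = \int_{\setof{s \ge 0 \,:\, f(\kappa(s)) > 0}} \frac{ds}{1+s} + O(1).
\]
Applying this factor by factor, we obtain for every frame \( \fr' \),
with forms \( c'_{i} \),
\begin{align}
\label{eq:logslack}
   \log\prod_{i=1}^{\ell}(1+c'_{i}(\lambda))
   &= \int_{0}^{\infty} \bigl(\ell-\zeta_{\fr'}(\kappa(s))\bigr)
      \frac{ds}{1+s} + O(1), \\
\label{eq:logproduct}
   \log\Pi_{\fr'}(\lambda)
   &= \int_{0}^{\infty} \delta_{\fr'}(\kappa(s))\,\frac{ds}{1+s} + O(1).
\end{align}

We claim that some frame \( \fr' \) has
\( \zeta_{\fr'}(\kappa(s)) = \zeta(\kappa(s)) \) for all \( s \). Let
\( J^{0} \supsetneq J^{1} \supsetneq \dotsb \supsetneq J^{b} =
\emptyset \) be the distinct sets \( J_{s} \). By
Lemma~\ref{inequality}, a \( \kappa_{J} \)-tight pair is
\( \kappa_{j} \)-tight for each \( j \in J \). Hence it is
\( \kappa_{J'} \)-tight for each \( J' \subseteq J \). So we can start
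with a maximal \( \kappa_{J^{0}} \)-tight pair, extend it to a maximal
\( \kappa_{J^{1}} \)-tight pair, and continue in this way. The last pair
\( \fr' \) is a maximal \( 0 \)-tight pair, and hence a frame. It
extends all the earlier pairs, so
\( \zeta_{\fr'}(\kappa(s)) \ge \zeta(\kappa(s)) \) for all \( s \).
Corollary~\ref{framedegree} gives the reverse inequality, which proves
the claim.

Now subtract~\eqref{eq:logslack} for this \( \fr' \) from the same
formula for \( \fr \). The minimality of \( \fr \) yields
\[
   \int_{0}^{\infty}
   \bigl(\zeta(\kappa(s)) - \zeta_{\fr}(\kappa(s))\bigr)\frac{ds}{1+s}
   \le O(1).
\]
The difference in parentheses is a nonnegative integer. So it vanishes
outside a set of measure \( O(1) \) with respect to \( ds/(1+s) \).
Where it vanishes, Corollary~\ref{framedegree} gives
\( \delta_{\fr}(\kappa(s)) = \delta(\kappa(s)) \). Both of these
functions are bounded, so~\eqref{eq:logproduct} gives
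\( \log\Pi_{\fr}(\lambda) = F(p) + O(1) \).
\end{proof}

Finally, we identify the frames in the case of a tensor product.

\begin{proof}[Proof of Theorem~\ref{tensor}]
\label{proof:tensor}
Let \( H \) be the simply connected group with Lie algebra \( \g \),
embedded diagonally in \( G = H^{m} \). In this proof, \( B \),
\( B^{-} \), and \( \Phi^{+} \) refer to \( H \). Use the fan of Weyl
chambers, with the Weyl conjugates of the fundamental coweights on its
rays. For \( v \) in the Weyl group of \( H \), replacing
\( (\sigma,w) \) by \( (v\sigma,vw) \) preserves density, the numbers
\( c_{i} \), and the factors of~\eqref{eq:product}. So we need only
consider frames in which \( \sigma \) is the dominant chamber. Then
\( P_{\sigma} = (B^{-})^{m} \).

Write \( w = (u_{1}^{-1},\dotsc,u_{m}^{-1}) \). A point
\( (g_{1},\dotsc,g_{m}) \) lies in \( HP_{\sigma}wB^{m} \) if and only
if the translates \( g_{j}Bu_{j}B^{-}/B^{-} \) have a common point in
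\( H/B^{-} \). The Chevalley involution identifies \( H/B^{-} \) with
\( H/B \), and carries the cell \( Bu_{j}B^{-}/B^{-} \) to
\( B^{-}u_{j}B/B \). By Kleiman's transversality theorem~\cite{Kle74},
general translates of Schubert cells meet if and only if the classes of
their closures have nonzero product. Hence \( (\sigma,w) \) is a frame
if and only if \( (u_{1},\dotsc,u_{m}) \) is intersecting.

The numbers \( c_{i} \) of this frame are the coefficients of
\( \sum_{j} \mu^{(j)} \) in the simple roots. They are nonnegative by
Lemma~\ref{inequality}. In the numerator of~\eqref{eq:product}, reindex
the roots \( \alpha \) of the \( j \)th factor of \( G \) by the
positive roots \( \alpha' = \pm u_{j}^{-1}\alpha \). Then
\( c_{w\alpha} = c_{\alpha'} \) and
\( \pair{\lambda^{(j)},\alpha^{\vee}} =
\card{\pair{\mu^{(j)},(\alpha')^{\vee}}} \). In the denominator,
\( \Psi = \Phi^{+} \cup -\Phi^{+} \). So \eqref{eq:product} becomes the
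product in Theorem~\ref{tensor}(2). Since \( c_{\alpha} > 0 \) exactly
for \( \alpha \in \Phi_{I}^{+} \), the number \( \delta_{\fr} \) becomes
the expression in Theorem~\ref{tensor}(1). Both parts now follow from
Theorem~\ref{branching}.
\end{proof}

\end{document}
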